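\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Efficiency of Simple Mechanisms for Divisible Resources\\ with Concave Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how efficiently simple mechanisms can allocate $m$ divisible
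resources among agents with independent, private, concave valuations. The
proportional allocation mechanism is known to have Bayesian Price of Anarchy
(PoA) $\Omega(\sqrt m)$ in this setting. We give a prior-free, sealed-bid
variant of it whose PoA is at most $(1+o(1))\ln m/\ln\ln m$. We then prove that
this is optimal, including the leading constant, among \emph{all} sealed-bid
mechanisms with bids of $2^{m^{o(1)}}$ bits. The lower bound holds for every
strategy profile, even if the mechanism knows the prior. Finally, we determine
the value of interaction. For every $r\ge2$, the best welfare ratio attainable
with $r$ rounds of bidding is $\Theta(1+\sqrt{(\log m)/r})$. In particular,
$\Theta(\log m)$ rounds are necessary and sufficient for a constant fraction of
the optimal welfare.
\end{abstract}

\section{Introduction}

Bandwidth, memory and processor time are divisible, and their users often need
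them in combination. The standard model gives every agent a concave valuation
over the vector of shares that she receives. The best known mechanism for this
model is \emph{proportional allocation}~\cite{Kel97}, which divides each resource
in proportion to the money offered for it. When the agents know each other's
valuations, its pure equilibria have Price of Anarchy (PoA) at most
$4/3$~\cite{JT04}.

Christodoulou, Sgouritsa and Tang~\cite{CST15} studied what remains of this
guarantee when valuations are private and independently distributed. For
subadditive valuations they gave a complete answer: the Bayesian PoA is $2$, and no
simple mechanism does better. For concave valuations, which allow complements,
they showed that the Bayesian PoA on $m$ resources is at least $\sqrt m/2$. This
leaves a basic question. Is the loss a defect of one mechanism, or does every
simple mechanism fail on concave valuations? The general tool for ruling out
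all simple mechanisms, due to Roughgarden~\cite{Rou14}, gives no answer. It
requires welfare maximization to be hard for nondeterministic communication,
whereas with concave valuations a near-optimal allocation is certified by $m$
prices~\cite{NS06}.

We answer the question with an asymptotically exact bound. First, we show that
most of the loss can be avoided. In our mechanism the agents offer money for
bundles, and the offers are filled by Kelly's proportional fairness rule,
subject to one smoothed capacity constraint. The mechanism does not use the prior,
and its Bayesian PoA is at most
\[
(1+o(1))\,\frac{\ln m}{\ln\ln m}
\]
for all concave valuations and any number of agents (Theorem~\ref{thm:upper}).

Next, we show that the remaining loss cannot be avoided. There are independent
concave valuations on which \emph{every} sealed-bid mechanism with bids of
$2^{m^{o(1)}}$ bits loses a factor $(1-o(1))\ln m/\ln\ln m$
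(Theorem~\ref{thm:simple}). This holds whatever the payments and strategies are, so it
applies to the best equilibrium as well as the worst. The obstacle is that
agents must speak before they hear each other.

This suggests allowing several rounds of bidding, and we determine the whole
trade-off. With $r\ge2$ rounds and polynomial communication, the optimal welfare can be
approximated within a factor $O(1+\sqrt{(\log m)/r})$
(Theorem~\ref{thm:roundsUB}). No protocol with $2^{m^{0.99}}$ bits improves this by more
than a constant factor (Theorem~\ref{thm:roundsLB}). Thus a second round
brings an almost quadratic improvement, later rounds help slowly, and a constant
ratio takes $\Theta(\log m)$ rounds. The multi-round upper bound is weaker in kind
than the sealed-bid one. It uses the prior, it is not computationally efficient,
and we implement it in one equilibrium (Proposition~\ref{prop:implement}). We do
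not know whether it can be attained in all equilibria of a prior-free mechanism.

{\bf Related Work.}
Syrgkanis and Tardos~\cite{ST13} bounded the Bayesian PoA of proportional
allocation for lattice submodular valuations, and Caragiannis and
Voudouris~\cite{CV16} proved a bound of $2$ for one resource. Caragiannis,
Fotakis and Skoulakis~\cite{CFS26} gave variants for one resource whose pure PoA
tends to $1$. For general concave valuations on many resources, we are not aware
of an earlier sealed-bid mechanism with polylogarithmic Bayesian PoA, or of an
earlier superconstant lower bound for all simple mechanisms. Our mechanism
combines proportional fairness~\cite{Kel97,KMT98} with the exponential potential
of packing algorithms~\cite{PST95}, and we analyze it by a smoothness
argument~\cite{ST13}. Exponential prices also underlie sequential mechanisms, which serve
the agents one at a time~\cite{BGN03,KV12}. The quantity $\ln m/\ln\ln m$ is
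familiar as the congestion of independent rounding~\cite{RT87}; our lower bound
shows that long bids do not reduce it.

The study of rounds in markets was initiated by Dobzinski, Nisan and
Oren~\cite{DNO14}. Alon et al.~\cite{ANRW15} proved a multi-round lower bound for
matching, and Assadi~\cite{Ass17} showed that subadditive combinatorial auctions
need $\Omega(\log m/\log\log m)$ rounds for a constant ratio. These bounds use
indivisible items and correlated valuations. For independent subadditive
valuations, one round already gives a constant ratio~\cite{FFGL13,CST15}. Our lower bound
uses the standard analysis of pointer chasing~\cite{NW93,Yeh20}, and a knockout
tournament with matches of unequal reliability, a device from noisy
computation~\cite{FRPU94}. Our multi-round protocol uses the weak regularity
argument of Frieze and Kannan~\cite{FK99}, and it exchanges conditional
expectations as agreement protocols do~\cite{Aar05}.

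\section{Preliminaries}

A unit of each of $m$ divisible resources is to be shared among $n$ agents. An
allocation consists of vectors $x_i\in[0,1]^m$ with $\sum_i x_i\le\one$, where $\one$
is the all-ones vector. Agent $i$ has a continuous, monotone, concave valuation
$v_i:[0,1]^m\to\mathbb R_+$ with $v_i(\mathbf 0)=0$. Hence
$v_i(\alpha x)\ge\alpha v_i(x)$ for $\alpha\in[0,1]$. Her valuation is determined
by a private type, which we also denote by $v_i$. Types are drawn from a product
distribution $\D=\times_iD_i$, whose support is finite but arbitrarily large. The social welfare is
$\SW=\sum_iv_i(x_i)$. We fix an optimal allocation $(o_i(\bv))_i$ for every type
profile $\bv$, and write $\OPT=\E\sum_iv_i(o_i(\bv))$.

{\bf Mechanisms and Protocols.}
In each round of an \emph{$r$-round mechanism}, all agents simultaneously send
messages, which then become public. After round $r$, the mechanism computes an
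allocation and payments $q_i$ from this transcript and from its own random coins.
It is \emph{sealed-bid} if $r=1$. Messages have prescribed lengths, and the
\emph{communication} $C$ is their total number of bits. In the spirit
of~\cite{Rou14}, we call a sealed-bid mechanism \emph{simple} if $C\le2^{m^{o(1)}}$
whenever $n$ is polynomial in $m$.

A strategy chooses an agent's messages, possibly at random, from her type and the
earlier rounds. A \emph{protocol} is a mechanism together with a strategy
profile, and its \emph{ratio} is $\OPT/\E[\SW]$. We use the following standard fact,
known as the rectangle property. Conditioned on the mechanism's coins and on
the messages sent so far, the agents' inputs (types and private coins) remain
independent.

{\bf Price of Anarchy (PoA).}
The utility of agent $i$ is $u_i=v_i(x_i)-q_i$.

\begin{definition}
A strategy profile is a \emph{Bayesian Nash equilibrium} if no type of any agent
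can raise her expected utility by changing her strategy. The \emph{Bayesian PoA}
of a mechanism is the supremum of $\OPT/\E[\SW]$ over all product distributions
of concave valuations and all their equilibria.
\end{definition}

A lower bound on the ratio of all protocols is therefore a lower bound for every
equilibrium of every mechanism. All $o(1)$ terms are as $m\to\infty$.

\section{Smoothed Proportional Allocation}
\label{sec:mechanism}

In this section we define our sealed-bid mechanism and bound its PoA. We first
allow real bids, and discretize them in Remark~\ref{rem:finite}.

The mechanism has two parameters, an integer $N\ge1$ and a real $\kappa>\ln m$. Every agent
submits $N$ \emph{orders}. An order $e$ consists of an amount of money $w_e\ge0$
and a bundle $z_e\in[0,1]^m$. Orders with $w_e=0$ are ignored. Let
$F(y)=\ln\sum_je^{\kappa y_j}$. The mechanism chooses \emph{fills}
$\alpha_e\in(0,1]$ to
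\[
\text{maximize }\ \sum_ew_e\ln\alpha_e\qquad\text{subject to }\
F\Big(\sum_e\alpha_ez_e\Big)\le\kappa .
\]
Each agent receives $\sum_e\alpha_ez_e$ and pays $\sum_ew_e$, where both sums are
over her own orders. The function $F$ is convex and monotone, and $F(\mathbf 0)<\kappa$, so the
program has a unique solution. The allocation is feasible because
$F(y)\ge\kappa\max_jy_j$.

The purpose of the smoothing is that a small bundle can be added at a small cost to
the other orders, wherever the congestion happens to be.

\begin{lemma}
\label{lem:deviation}
Let $\bb$ be a bid profile with total payment $W$. Let $y_1,\dots,y_n\in[0,1]^m$
satisfy $\sum_iy_i\le s\one$, and suppose that $\sigma=\kappa-\ln m-\kappa s>0$.
There are $\theta_1,\dots,\theta_n\ge0$ with
$\sum_i\theta_i\le\theta:=e^{\kappa s}/\sigma$ such that the following holds. If
agent $i$ alone replaces one of her orders $e$ by $(w',y_i)$ with $w'>0$, then
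the fill $\alpha'$ of the new order satisfies
\[
w'(1-\alpha')\le w_e+\theta_iW .
\]
\end{lemma}

\begin{proof}
Let $\alpha_f$ be the fills under $\bb$, and let $L=\sum_f\alpha_fz_f$. Put
\[
\Delta_i=\sum_je^{\kappa(L_j-1)}\big(e^{\kappa y_{ij}}-1\big),\qquad
\theta_i=\Delta_i/\sigma .
\]
Since $\sum_je^{\kappa(L_j-1)}\le1$ and $e^x-1$ is superadditive on $\mathbb R_+$, we have
$\sum_i\Delta_i\le e^{\kappa s}$. Moreover, $F(L+y_i)\le\kappa+\ln(1+\Delta_i)\le\kappa+\Delta_i$
and $F(y_i)\le\kappa-\sigma$. By convexity,
\[
F\Big(\frac L{1+\theta_i}+y_i\Big)\le\frac{F(L+y_i)+\theta_iF(y_i)}{1+\theta_i}\le\kappa .
\]
So, after the replacement, it is feasible to fill the new order completely and
every order $f\ne e$ to $\alpha_f/(1+\theta_i)$. Let $\alpha'_f$ be the actual
fills after the replacement. Their optimality gives
\begin{equation}
\label{eq:new}
w'\ln\frac1{\alpha'}\le\sum_{f\ne e}w_f\ln\frac{\alpha'_f}{\alpha_f}+W\ln(1+\theta_i).
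\end{equation}
The fills $(\alpha'_f)_{f\ne e}$, with fill $0$ for $e$, satisfy the constraint of the original
program. The derivative of the original objective at its optimum, in the direction of this
point, is therefore at most zero. That is,
$\sum_{f\ne e}w_f(\alpha'_f/\alpha_f-1)\le w_e$. The lemma follows by applying
$\ln x\le x-1$ to the right side of~\eqref{eq:new}, and
$\ln(1/\alpha')\ge1-\alpha'$ to the left side.
\end{proof}

\begin{theorem}
\label{thm:upper}
For $\kappa=(1+1/\ln\ln m)\ln m$ and $N=\lceil\ln\ln m\rceil$, the Bayesian PoA of
the mechanism with concave valuations is at most $(1+o(1))\ln m/\ln\ln m$.
\end{theorem}

\begin{proof}
Write $\ell=\ln m$, $t=\kappa/(\ln\ell-2\ln\ln\ell)$ and $\eps=(\ln\ell)^{-1/2}$.
For $s=1/t$ we have $e^{\kappa s}=\ell/\ln^2\ell$ and $\sigma=(1-o(1))\ell/\ln\ell$.
Hence $\theta=O(1/\ln\ell)$.

Fix a type profile $\bv$ and a bid profile $\bb$, and write $o_i=o_i(\bv)$. Let
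$a_i(\bv,b_i)$ be the bid obtained from $b_i$ by replacing its cheapest order $e$
with $(w',o_i/t)$, where $w'=\eps v_i(o_i)/t$. We apply Lemma~\ref{lem:deviation}
with $y_i=o_i/t$. By monotonicity and concavity, the value of agent $i$ after this deviation is at
least
\[
\alpha'v_i(o_i)/t=\alpha'w'/\eps\ge(w'-w_e-\theta_iW)/\eps .
\]
(If $w'=0$, the last expression is at most zero, so it is still a lower bound.) She pays
$q_i(\bb)-w_e+w'$, and $w_e\le q_i(\bb)/N$. Summing over the agents, we get
\begin{equation}
\label{eq:smooth}
\sum_iu_i^{v_i}(a_i(\bv,b_i),\bb_{-i})\ge\frac{1-\eps}t\sum_iv_i(o_i)-\mu W,
\qquad\mu=1+\frac{1/\eps-1}N+\frac\theta\eps ,
\end{equation}
where $u_i^{v_i}$ is the utility of type $v_i$. Note that $\mu=1+o(1)$.

Now let $\B$ be a Bayesian Nash equilibrium. Agent $i$ of type $v_i$ can sample
$\bv_{-i}$ from $\D_{-i}$, sample a fresh type from $D_i$ together with its
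equilibrium bid $b_i$, and then bid $a_i(\bv,b_i)$. With the actual bids
$\bb_{-i}$ of the others, the profile $\bb$ has the equilibrium distribution and is
independent of $\bv\sim\D$. The equilibrium condition and~\eqref{eq:smooth} give
\[
\sum_i\E[u_i]\ge(1-\eps)\OPT/t-\mu\E[W].
\]
Each $\E[u_i]$ is non-negative, since an agent can offer no money. As $\mu\ge1$ and
$\SW=\sum_iu_i+W$, we conclude that $\mu\E[\SW]\ge(1-\eps)\OPT/t$. Finally,
$t=(1+o(1))\ell/\ln\ell$.
\end{proof}

\begin{remark}
\label{rem:finite}
Suppose that values are at most $1$, and restrict all numbers in a bid to
multiples of $2^{-\beta}$ in $[0,1]$, where $2^\beta\ge n\kappa$. The game is then
finite, so equilibria exist, and a bid has $O(Nm\beta)$ bits. In the proof, round
$o_i/t$ up and $w'$ down. Then $s\le1/t+1/\kappa$, which changes $\theta$ by a
constant factor, and the right side of~\eqref{eq:smooth} drops by at most
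$n2^{-\beta}/\eps$. So Theorem~\ref{thm:upper} holds for a simple mechanism, up to an
exponentially small additive error.
\end{remark}

\begin{remark}
One order per agent already gives the right order of magnitude. With $N=1$ and
$\eps=1/2$ the proof yields $(4+o(1))\ln m/\ln\ln m$. The deviation then does not
depend on $b_i$, so this bound also holds for coarse correlated equilibria under
complete information.
\end{remark}

\section{Lower Bounds}
\label{sec:lower}

In this section we prove lower bounds for all mechanisms. One construction
covers every number of rounds.

\begin{lemma}
\label{lem:main}
There is an absolute constant $c$ with the following property. Let $t\ge2$,
$r\ge1$ and $C\ge3$ be integers, let $0<\eps\le1/10$, and suppose that
\begin{equation}
\label{eq:size}
\ln m\ge t\ln\frac{2t}\eps+2(r-1)t^2\ln\frac{16}\eps+c\ln\frac{tr}\eps+\ln\ln C .
\end{equation}
Then there is an instance with $m$ resources and $O(t^2/\eps)$ agents, with
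independent concave valuations bounded by $1$, on which every $r$-round protocol
with communication at most $C$ has ratio at least $(1-5\eps)t$.
\end{lemma}

The idea is as follows. Agents come in groups of $t$, and each agent has one
acceptable bundle for every guess about the private data of her group. Any convex
combination of these bundles is also acceptable. A bundle that guesses correctly
about some other agent contains a \emph{key}, a resource that cannot be located in
$r$ rounds. A bundle that guesses wrongly about all of them contains almost all the
\emph{hot} resources of the group. These are the same for all $t$ agents, so
they can serve only about one of them.

\subsection{The instance}

Let $G=\lceil2t/\eps\rceil$, $n=Gt$, $Q=(nrC)^4$ and $P=\lceil(nt)^2/\eps\rceil$.
There are $G$ groups of $t$ agents. There is a \emph{pool} of $P$ resources common
to all groups, and each group has $R$ \emph{contested} resources of its own, where
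$R$ is fixed below. Any remaining resources have no value. We describe one group.

{\bf Chains and types.}
For every ordered pair $(i,k)$ of distinct agents in the group there is a
\emph{chain} $\Gamma_{ik}$, a path of $r$ nodes at levels $1,\dots,r$. The nodes are
owned alternately by $i$ and $k$, and the last one is owned by $k$. Every agent has one
\emph{root} node, which is the first node of all the chains whose first node she
owns. Any other node $u$ lies on a single chain, and we write $u^-$ for its
predecessor. The number of nodes is $N=t+t(t-1)(r-1)\le t^2r$.

The type of agent $i$ consists of the following independent, uniformly random
objects:
\begin{itemize}
\item a label $a_i\in[Q]$;
\item a function $g_u:[Q]\to[Q]$ for every non-root node $u$ that she owns;
\item a function $g_{ik}:[Q]\to[P]$ for every other agent $k$ in the group.
\end{itemize}
A \emph{labeling} $h$ maps the nodes to $[Q]$. It is \emph{admissible} for $i$ if
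it gives her root the label $a_i$, and $h(u)=g_u(h(u^-))$ for all her other nodes
$u$. Exactly one labeling is admissible for the whole group; we call it the
\emph{true} labeling. The \emph{keys} of $i$ under $h$ are the pool resources
$g_{ik}(h(u))$, for $k\ne i$, where $u$ is the last node of $\Gamma_{ik}$. Under
the true labeling we denote them by $\key_{ik}$.

{\bf Contested resources.}
Fix a knockout bracket by splitting the group recursively into two parts whose sizes
differ by at most one. Two agents can meet in only one match. Its distance
$d\ge0$ from the final is the \emph{depth} of the pair. If there is a match at depth
$d$, then $2^d<t$, and each of its sides has at most
$\lceil t/2^{d+1}\rceil\le t/2^d$ agents. So at most $t^2/2^d$ ordered pairs have depth $d$.

Every contested resource $j$ has a fixed public table of bits $\beta_j(u,a)$,
indexed by nodes $u$ and labels $a$. Under a labeling $h$, node $u$ \emph{shows}
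the bit $\beta_j(u,h(u))$. An agent \emph{loses} a chain if some node on it shows
$0$ and the first such node is hers. Agent $i$ \emph{beats} $k$ if $k$ loses
$\Gamma_{ik}$ and $i$ does not lose $\Gamma_{ki}$. Two agents cannot beat each
other, and if neither beats the other, the smaller index advances. The champion
of the bracket \emph{wins $j$ under $h$}.

{\bf Valuations.}
Let $y_i(h)\in\{0,1\}^m$ indicate the contested resources that $i$ wins under $h$
and her keys under $h$. With $h$ ranging over the labelings admissible for $i$,
define
\begin{equation}
\label{eq:valuation}
v_i(x)=\max\Big\{\sum_h\lambda_h:\ \lambda\ge0,\ \sum_h\lambda_h\le1,\
\sum_h\lambda_hy_i(h)\le x\Big\}.
\end{equation}
This function is continuous, monotone and concave, and $v_i(\mathbf0)=0$ because every bundle
contains a key. It depends only on the type of $i$, so the valuations are
independent.

It remains to choose the tables. Resource $j$ is \emph{hot} for a labeling $z$ if
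all nodes show $1$ under $z$. A labeling $h$ is an \emph{$i$-cut} of $z$ if two conditions hold for every
$k\ne i$. First, $h$ differs from $z$ somewhere on $\Gamma_{ik}$. Second, on each of
$\Gamma_{ik}$ and $\Gamma_{ki}$, the first node where they differ, if there is one,
is owned by $k$.

Set $\delta_u=\eps/(2t)$ if $u$ is a root, and $\delta_u=\eps2^{-d}/8$ if $u$ is a
non-root node on the chain of a pair of depth $d$. Let $p=\prod_u\delta_u$ and
$R=\lceil10N\ln Q/(\eps^2p)\rceil$.

\begin{lemma}
\label{lem:tables}
The $R$ tables can be chosen so that, for every labeling $z$:
\begin{enumerate}
\item[(a)] at most $(1+\eps)pR$ resources are hot for $z$;
\item[(b)] for every agent $i$ and every $i$-cut $h$ of $z$, at least
$(1-\eps)^2pR$ resources are hot for $z$ and are won by $i$ under $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all bits independently, with $\Pr[\beta_j(u,a)=1]=\delta_u$. Fix $z$, $i$, an
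$i$-cut $h$ and a resource $j$. Condition on $j$ being hot for $z$, which has
probability $p$. Under $h$, the nodes where $h$ agrees with $z$ show $1$. Every other
node $u$ shows $1$ independently with probability $\delta_u$.

With probability at least $1-\eps/2$, every root where $h$ differs from $z$ shows
$0$. Condition on this event, which fixes the bits shown by all roots. Agent $i$ beats $k$
whenever the first differing nodes of $\Gamma_{ik}$ and $\Gamma_{ki}$ show $0$ (on $\Gamma_{ki}$ there may be no such node). For
a pair of depth $d$, this fails with probability at most $\eps2^{-d}/4$. The opponent
that $i$ would meet at depth $d$ is the champion of a sub-bracket that does not contain
$i$. That opponent is determined by chains that do not involve $i$, and so is independent of
the non-root bits on the chains that do. Hence $i$ fails to win $j$ with probability at
most $\sum_d\eps2^{-d}/4\le\eps/2$.

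Altogether, $j$ is hot and won by $i$ with probability at least $(1-\eps)p$. By the
Chernoff bound, each requirement in (a) and (b) fails with probability at most
$\exp(-\eps^2pR/3)<Q^{-3N}$. There are at most $Q^N+tQ^{2N}\le Q^{3N}$ requirements.
\end{proof}

We now count the resources. We have
\[
\ln\frac1p\le t\ln\frac{2t}\eps+(r-1)t^2\sum_{d\ge0}2^{-d}\ln\frac{2^{d+3}}\eps
=t\ln\frac{2t}\eps+2(r-1)t^2\ln\frac{16}\eps .
\]
Also, $GR+P\le(tr/\eps)^c(\ln C)/p$ for an absolute constant $c$. So~\eqref{eq:size}
guarantees that $GR+P\le m$.

\subsection{Analysis}

We first show that an agent gets little more of her true key than of a
random pool resource. This is a pointer chasing argument.

\begin{lemma}
\label{lem:pointer}
In every $r$-round protocol with communication at most $C$, and for every chain
$\Gamma_{ik}$,
\[
\E[x_{i,\key_{ik}}]\le\frac1P\sum_{j\in\mathrm{pool}}\E[x_{ij}]+\frac1n .
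\]
\end{lemma}

\begin{proof}
Fix the mechanism's coins. Let $z_1,\dots,z_r$ be the true labels on the chain. We
regard $z_{r+1}=\key_{ik}$ as the label of a level $r+1$ owned by $i$. Augment the
protocol so that, in each round $s\le r$, the owner of level $s$ also announces
$z_s$. She can do so because $z_{s-1}$ was announced in the previous round. Let
$\Pi_s$ be the augmented transcript of the first $s$ rounds. Let $\Delta_s$ be the
expected total variation distance between the law of $z_{s+1}$ given $\Pi_s$ and
the uniform law. Then $\Delta_0=0$.

Fix $1\le s\le r$. Let $g$ be the function with $z_{s+1}=g(z_s)$, and let $\Pi'$
consist of $\Pi_{s-1}$ and the round-$s$ message of the owner of $g$. The label
$z_s$ is a function of $\Pi_{s-1}$ and the input of a \emph{different} agent. The rectangle
property therefore has two consequences. The law of $g$ given $\Pi_s$ is its law
given $\Pi'$, and the law of $z_s$ given $\Pi'$ is its law given $\Pi_{s-1}$.

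For $a\in[Q]$, let $\tau(a)\in[0,1]$ be the distance from uniform of the law of
$g(a)$ given $\Pi'$. Since $\Pi_s$ determines $z_s$, we obtain
\[
\Delta_s=\E[\tau(z_s)]\le\Delta_{s-1}+\frac1Q\sum_a\E[\tau(a)].
\]
The values $g(a)$ are independent and uniform. So, with information measured in nats,
$\sum_aI(g(a);\Pi')\le I(g;\Pi')\le C+r\ln Q$. By the inequalities of Pinsker and Jensen,
\[
\frac1Q\sum_a\E[\tau(a)]\le\sqrt{\frac{C+r\ln Q}{2Q}}\le\frac1{nr},
\]
where the last step uses $Q=(nrC)^4$. Hence $\Delta_r\le1/n$. The lemma follows
because $\Pi_r$ determines the allocation and $x_{ij}\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The true keys are independent and uniform in the pool, so they are distinct with
probability at least $1-(nt)^2/P\ge1-\eps$. In that case the bundles of all agents
under the true labelings are disjoint. Hence $\OPT\ge(1-\eps)Gt$.

Now fix the types and any allocation $x$. Consider a group with true labeling $z$,
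and let $h$ be admissible for one of its agents $i$. On any chain, the first node
where $h$ differs from $z$ cannot be owned by $i$. So either $h$ agrees with $z$ on
all of some $\Gamma_{ik}$, or $h$ is an $i$-cut of $z$.

Take optimal weights $\lambda$ in~\eqref{eq:valuation} for $x_i$. The labelings that
agree with $z$ on $\Gamma_{ik}$ all use $\key_{ik}$, so their total weight is at
most $x_{i,\key_{ik}}$. Let $\Lambda_i$ be the total weight of the $i$-cuts. By
Lemma~\ref{lem:tables}(b), agent $i$ receives at least $\Lambda_i(1-\eps)^2pR$ units of
the resources that are hot for $z$. By part (a), the sum of the $\Lambda_i$ over the group
is then at most $(1+\eps)/(1-\eps)^2$. Therefore
\[
\SW\le G\,\frac{1+\eps}{(1-\eps)^2}+\sum_i\sum_kx_{i,\key_{ik}} .
\]
Every agent has $t-1$ keys, and every pool resource has unit supply. By
Lemma~\ref{lem:pointer}, the double sum has expectation at most
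$2(t-1)\le\eps G$. So the ratio is at least
\[
\frac{(1-\eps)^3\,t}{1+\eps+\eps(1-\eps)^2}\ge\frac{1-3\eps}{1+2\eps}\,t\ge(1-5\eps)t.\qedhere
\]
\end{proof}

\subsection{Simple mechanisms lower bound}

For $r=1$ the quadratic term in~\eqref{eq:size} vanishes, and we match
Theorem~\ref{thm:upper}.

\begin{theorem}
\label{thm:simple}
Fix $\gamma\in(0,1)$. There are instances with $O(\log^2m)$ agents and independent
concave valuations on which every sealed-bid mechanism with communication at most
$2^{m^\gamma}$ has ratio at least $(1-\gamma-o(1))\ln m/\ln\ln m$, under every
strategy profile. In particular, the Bayesian PoA of every simple mechanism is at
least $(1-o(1))\ln m/\ln\ln m$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1-\gamma)$. Take $r=1$, $\eps=1/\ln\ln m$ and
$t=\lfloor(1-\gamma-\eta)\ln m/\ln\ln m\rfloor$. Since $\ln\ln C\le\gamma\ln m$, the
right side of~\eqref{eq:size} is at most $(1-\eta+o(1))\ln m$. So
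Lemma~\ref{lem:main} applies for large $m$, and $\eta$ was arbitrary. For a simple
mechanism, $\gamma$ is arbitrary as well, and equilibria exist because the game is finite.
\end{proof}

\subsection{Multi-round mechanisms lower bound}

\begin{theorem}
\label{thm:roundsLB}
Fix $\gamma\in(0,1)$. For all $m$ and $r$, there is an instance with $O(\log m)$
agents and independent concave valuations on which every $r$-round protocol with
communication at most $2^{m^\gamma}$ has ratio $\Omega(1+\sqrt{(\log m)/r})$. In
particular, any constant ratio requires $\Omega(\log m)$ rounds.
\end{theorem}

\begin{proof}
For $\eps=1/10$, the right side of~\eqref{eq:size} is at most
$c'rt^2+\gamma\ln m$ for an absolute constant $c'$. Let
$t=\lfloor\sqrt{(1-\gamma)\ln m/(c'r)}\rfloor$. If $t\ge2$, Lemma~\ref{lem:main} gives
ratio at least $t/2$. Otherwise the claim holds because every ratio is at least $1$.
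\end{proof}

\section{Multiple Rounds}
\label{sec:rounds}

In this section we show that Theorem~\ref{thm:roundsLB} is tight for every $r\ge2$.
By concavity, an agent loses nothing if she asks for a conditional expectation of
her optimal share. The difficulty is that the requests may overload a resource.
In our protocol every agent averages her conditional expectations over random
samples of the other agents' messages. We choose the messages so that this
averaging makes the loads concentrate.

For the next two lemmas, fix a product distribution and any functions
$o_{ij}(\bv)\ge0$, for $i\in[n]$ and $0\le j\le m$, with $\sum_io_{ij}\le1$. The extra
coordinate $j=0$ will later keep track of welfare. For messages $M_i=M_i(v_i)$, we write
$M=(M_i)_{i\in[n]}$ and $M_S=(M_i)_{i\in S}$.

\begin{lemma}
\label{lem:regular}
For every $\eta>0$ there are messages of at most $(m+1)/\eta$ bits each such that, for
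all $i$, $j$ and all functions $\psi=\psi(v_i)$ with values in $[0,1]$,
\[
\E\big[\Cov(\psi,o_{ij}\mid M)^2\big]\le\eta .
\]
\end{lemma}

\begin{proof}
Start with empty messages, and consider the potential
$\sum_{i,j}\E[\E[o_{ij}\mid M]^2]\le m+1$. Suppose that the condition fails for $i$, $j$ and
$\psi$. Its left side is convex in $\psi$, so we may take $\psi$ to be
$\{0,1\}$-valued. Append the bit $\psi(v_i)$ to $M_i$, and call the new profile $M'$.
With $X=\E[o_{ij}\mid M']-\E[o_{ij}\mid M]$, we have
$\Cov(\psi,o_{ij}\mid M)=\E[\psi X\mid M]$, and so $\E[X^2]>\eta$. The $(i,j)$ term of the
potential grows by $\E[X^2]$, and no term decreases. Hence the process stops within
$(m+1)/\eta$ steps.
\end{proof}

Fix these messages and an integer $d\ge1$. Let $S$ contain every agent other than
$i$ independently with probability $1/d$. The \emph{request} of agent $i$ is
\begin{equation}
\label{eq:request}
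y_{ij}=\E_S\big[\E[o_{ij}\mid v_i,M_S]\big],\qquad 0\le j\le m .
\end{equation}
She can compute it once $M$ is public.

\begin{lemma}
\label{lem:phase}
With probability at least $1-n(m+1)2^d\sqrt\eta$, the profile $M$ is \emph{good}, meaning
that
\[
\E\big[2^{\,d\sum_iy_{ij}}\bigm| M\big]\le e^{d^2+1}\qquad\text{for all }j .
\]
\end{lemma}

\begin{proof}
Fix $j$, and let $\bar y_{ij}=\E_S[\E[o_{ij}\mid M_i,M_S]]$. If $U\subseteq[n]$ contains
every agent independently with probability $1/d$, then
\begin{equation}
\label{eq:mean}
\sum_i\bar y_{ij}=d\cdot\E_U\Big[\sum_{i\in U}\E[o_{ij}\mid M_U]\Big]\le d .
\end{equation}

We now compare $y_{ij}$ with $\bar y_{ij}$ for a fixed $i$. Partition the other agents
into $S_1,\dots,S_d$ by independent uniform choices, so that every $S_a$ is distributed
as $S$. Put $f_a=\E[o_{ij}\mid v_i,M_{S_a}]$ and $\bar f_a=\E[o_{ij}\mid M_i,M_{S_a}]$.
By Jensen's inequality, and since $2^x\le1+x\le e^x$ on $[0,1]$,
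\begin{equation}
\label{eq:jensen}
2^{dy_{ij}}e^{-d\bar y_{ij}}\le\E_{S_1,\dots,S_d}\Big[\prod_{a=1}^d\frac{1+f_a}{1+\bar f_a}\Big].
\end{equation}
Fix the partition, and let $\psi_a=2^{1-a}\prod_{b<a}(1+f_b)\in[0,1]$. Telescoping gives
\[
\prod_{a=1}^d\frac{1+f_a}{1+\bar f_a}
=1+\sum_{a=1}^d\frac{2^{a-1}\psi_a(f_a-\bar f_a)}{\prod_{b\le a}(1+\bar f_b)} .
\]
The denominators are at least $1$ and are determined by $M$. So the conditional expectation of
the product given $M$ is at most $1+\sum_a2^{a-1}|\xi_a|$, where
$\xi_a=\E[\psi_a(f_a-\bar f_a)\mid M]$.

We claim that $\E|\xi_a|\le\sqrt\eta$. Fix the messages of the agents in $S_1,\dots,S_{a-1}$.
Then $\psi_a$ becomes a fixed function $\psi$ of $v_i$, and by independence the law
of $(v_i,M_{S_a})$ is unchanged. As a function of $(M_i,M_{S_a})$, the quantity
$\xi_a$ equals
\[
\E[\psi o_{ij}\mid M_i,M_{S_a}]-\E[\psi\mid M_i]\,\E[o_{ij}\mid M_i,M_{S_a}]
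=\E\big[\Cov(\psi,o_{ij}\mid M)\bigm| M_i,M_{S_a}\big].
\]
Here the expectations are under the original distribution, with $\psi$ held fixed, and
we used $\E[\psi\mid M]=\E[\psi\mid M_i]$. The claim follows from
Lemma~\ref{lem:regular} and Jensen's inequality.

Averaging over the partition in~\eqref{eq:jensen}, we obtain
\[
\E[2^{dy_{ij}}\mid M]\le e^{d\bar y_{ij}}\big(1+\zeta_{ij}(M)\big),
\qquad\text{where }\zeta_{ij}\ge0\text{ and }\E[\zeta_{ij}]\le2^d\sqrt\eta .
\]
Given $M$, the requests of different agents are independent. By~\eqref{eq:mean}, the
expectation in the statement is therefore at most $\exp(d^2+\sum_i\zeta_{ij})$.
Markov's inequality gives $\sum_{i,j}\zeta_{ij}\le1$ with the stated probability.
\end{proof}

The protocol repeats these two rounds and averages the requests.

\begin{theorem}
\label{thm:roundsUB}
For every $r\ge2$ and every product distribution of concave valuations, there is an
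$r$-round protocol with communication polynomial in $n$ and $m$ whose ratio is
$O(1+\sqrt{(\log m)/r})$.
\end{theorem}

\begin{proof}
We first deal with rare large values. Let $A=\E[\max_iv_i(\one)]$. For independent
non-negative variables, some threshold rule selects one whose expected value is at least
half of the expected maximum~\cite{SC84}. So if $A\ge\OPT/4$, one bit per agent
suffices to give all resources to a single agent with ratio at most $8$.

Assume that $A<\OPT/4$, and let $T=4\,\OPT$. Let $\phi(S)$ be the optimal welfare of the
agents in $S$, and let $\phi=\phi([n])$. The event $\phi>T$ has probability at most $1/4$.
When it occurs, let $\tau$ be the first index with $\phi([\tau])>T$. Then
$\phi\le T+v_\tau(\one)+\phi(\{\tau+1,\dots,n\})$. The event $\tau=i$ is independent of
the types of the later agents, so
\[
\E[(\phi-T)^+]\le A+\OPT/4\le\OPT/2 .
\]
Let $o_{ij}$, for $j\ge1$, be the optimal allocation, and put
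$o_{i0}=v_i(o_i)/\max\{\phi,T\}$. Then $To_{i0}\le v_i(o_i)$. Moreover,
$\sum_io_{i0}=\min\{\phi,T\}/T$ is at most $1$ and has expectation at least $1/8$.

We use the parameters
\[
K=\min\{\lfloor r/2\rfloor,\lceil\ln(m+1)\rceil\},\quad
d=\Big\lceil\sqrt{\tfrac{\ln(m+1)}K}\,\Big\rceil,\quad\rho=16d,\quad
\eta=\big(32Kn^2(m+1)2^d\big)^{-2}.
\]
The protocol has $K$ phases of two rounds. At the start of a phase, the distribution of
types given the transcript is a product distribution, and we apply
Lemmas~\ref{lem:regular} and~\ref{lem:phase} to it. In the first round of phase $s$, the
agents send their messages $M_i$. In the second, they announce their
requests~\eqref{eq:request} rounded up to multiples of $1/n$. We write $y_i^s$ for the request and
$\hat y_i^s$ for its rounding. Let
\[
L_j=\frac1K\sum_{s,i}\hat y^s_{ij},\qquad Z=\max_{0\le j\le m}L_j,\qquad
Y=\frac1K\sum_{s,i}y^s_{i0}.
\]
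If $Z\le\rho$, agent $i$ receives $x_{ij}=\frac1{\rho K}\sum_s\hat y^s_{ij}$ of every
resource $j\ge1$. Otherwise nothing is allocated. The allocation is feasible, and the communication
is polynomial because $1/\eta$ is.

The request is an average of conditional expectations given the agent's own type. By Jensen's
inequality, her value for $(y^s_{ij})_{j\ge1}$ is at least $Ty^s_{i0}$. By monotonicity and concavity,
$\SW\ge TY/\rho$ whenever $Z\le\rho$. Also $\E[Y]\ge1/8$ and $Y\le\min\{Z,n\}$. It
therefore suffices to prove that
\begin{equation}
\label{eq:fail}
\E[Y\cdot1_{Z>\rho}]\le1/16 ,
\end{equation}
for then $\E[\SW]\ge T/(16\rho)=\OPT/(64d)$, and $d=O(1+\sqrt{(\log m)/r})$.

Let $\mathcal G$ be the event that the messages are good in all phases. By the choice
of $\eta$, its complement contributes at most $n\Pr[\mathcal G^c]\le1/32$
to~\eqref{eq:fail}. Rounding adds at most $1$ to the total request for a coordinate in a phase. So, by
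conditioning on the phases one at a time, Lemma~\ref{lem:phase} gives
\[
\E\big[1_{\mathcal G}\,2^{dKL_j}\big]\le\big(2^de^{d^2+1}\big)^K\le e^{3Kd^2}.
\]
For $x>\rho$ we have $x\le\rho\,2^{dK(x-\rho)}$. Since $m+1\le e^{Kd^2}$, it follows that
\[
\E[1_{\mathcal G}\,Z\cdot1_{Z>\rho}]\le(m+1)\,\rho\,2^{-16Kd^2}e^{3Kd^2}
\le16d\,e^{-7d^2}\le1/32 .
\]
This proves~\eqref{eq:fail}.
\end{proof}

Finally, the same guarantee holds at an equilibrium. We use the transfers of
Groves~\cite{Gro73} in expectation, which is a standard device (see
also~\cite{FS09}).

\begin{proposition}
\label{prop:implement}
The ratio of Theorem~\ref{thm:roundsUB} is attained at a Bayesian Nash equilibrium of an
$r$-round mechanism with the same communication, whose payments depend on the prior and may be
negative.
\end{proposition}

\begin{proof}
Keep the message sets and the allocation rule of the protocol, and let $\B$ be a pure strategy
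profile of maximum expected welfare. For a transcript $\Pi$, let $\bar v_k(\Pi)$ be the
expectation of $v_k(x_k(\Pi))$, conditioned on the type of $k$ being one for which $B_k$ produces
her messages in $\Pi$. If there is no such type, set $\bar v_k(\Pi)=0$. Let
$q_i=c_i-\sum_{k\ne i}\bar v_k(\Pi)$, where $c_i$ is any fixed fee.

Suppose that all agents other than $i$ follow $\B$. Whatever strategy $i$ uses, the rectangle
property shows that $\bar v_k(\Pi)$ is the conditional expected value of agent $k\ne i$ given
$\Pi$. So the expected utility of $i$ is the expected social welfare minus $c_i$, and $B_i$
maximizes it. If some type of $i$ had a profitable deviation, changing $B_i$ on that type alone
would contradict this.
\end{proof}

\end{document}
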